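\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\A{{\mathcal A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\HH{{\mathcal H}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Torsion in the $sl(m)$ Homology of Alternating Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Khovanov homology of an alternating link has only torsion of order
two. We show that no restriction of this kind survives in Khovanov--Rozansky
homology: for every $m\geq 3$, every finite abelian group embeds in the integral
$sl(m)$ homology of a hyperbolic alternating link. The torsion comes from graph
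cohomology over $\Z[x]/(x^m)$. We prove that, in heights bounded by the girth, this
cohomology of a plane graph determines the $sl(m)$ homology of an alternating link
built from the graph. This confirms, for these links, a prediction of Helme-Guizon,
Przytycki and Rong.
\end{abstract}

\tableofcontents

\section{Introduction}

Alternating links have very simple Khovanov homology. E.~S.~Lee \cite{Lee} showed
that it lies on two diagonals, and A.~Shumakovitch \cite{Shu} showed that all of its
torsion has order two. The graph cohomology of \cite{HR} over $\Z[x]/(x^2)$ also has
only torsion of order two \cite{LS}. In \cite{HPR}, L.~Helme-Guizon, J.~Przytycki
and Y.~Rong identified the two theories in a range of heights. They predicted that
graph cohomology over $\A_m=\Z[x]/(x^m)$ should likewise describe part of the $sl(m)$
homology of Khovanov and Rozansky \cite{KR}, including its torsion.

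Several questions of \cite{HPR} about graphs have since been answered. Przytycki
\cite{P} computed the cohomology of polygons. M.~Pabiniak, Przytycki and
R.~Sazdanovi\'c \cite{PPS} showed that any torsion can occur over $\A_3$. The
conjecture on torsion of order dividing $m$ is proved in \cite{BCDP}. On the side
of links, J.~Rasmussen \cite{Ras} found that alternating knots need not be thin in
Khovanov--Rozansky homology. Torsion of large order has been constructed in
Khovanov homology \cite{MS}, necessarily for non-alternating links. We know of no
earlier result deciding which torsion can occur in the $sl(m)$ homology of
alternating links when $m\geq3$.

This paper decides that question. By Theorem \ref{main}, \emph{for every $m\geq 3$,
every finite abelian group embeds in the $sl(m)$ homology of a hyperbolic
alternating link}. Theorem \ref{comparison} gives the relation with graph cohomology
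predicted in \cite{HPR}. Corollary \ref{graphs} extends the result of \cite{PPS} from
$\A_3$ to every $\A_m$ with $m\geq3$.

We use two ideas from earlier work. One is D.~Krasner's simplification of a clasp
\cite{Kra}, which underlies the calculus of matched diagrams in \cite{JLS}. The other
is the description in \cite{PPS} of one cohomology group over $\A_3$ by means of
triangles and squares. The new ingredients are a way to raise $m$ by attaching
triangles to a graph, and a way to let edges cross while the link stays alternating.

Section 2 recalls the two theories, and Section 3 compares them. Section 4 produces
torsion over $\A_3$. Section 5 transfers it to $\A_m$. Section 6 contains the main
theorem, its proof and some open questions.

\section{The two cohomology theories, a review}

Fix $m\geq2$ and write $\A=\A_m$. Let $h_k$ be the complete homogeneous symmetric
polynomial of degree $k$, and put
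\[
h(x,y)=h_{m-1}(x,y)=x^{m-1}+x^{m-2}y+\cdots+y^{m-1}.
\]
Give $\A$ the perfect pairing for which $x^a$ and $x^{m-1-a}$ are dual. The transpose
of multiplication is then $\Delta:\A\to\A\otimes\A$, where
$\Delta(x^a)=x_1^a\,h(x_1,x_2)$. Its image is the annihilator of $x_1-x_2$. We write
$\Tor$ for the torsion subgroup.

\subsection{Graph cohomology}

Let $G$ be a graph with vertex set $V$ and edge set $E$. The group $C^i(G)$ has one
summand for each $s\subseteq E$ with $|s|=i$, namely the tensor product of one copy
of $\A$ for each component of $(V,s)$. The differential adds one edge, with the
usual cube signs. It multiplies two factors if the edge joins two components, and is
the identity otherwise. The cohomology is $H^{i,j}_{\A_m}(G)$, where $j$ is the
degree in $x$.

\begin{definition}
For a loopless graph $G$, let
\[
R_m(G)=\Z[x_v: v\in V]\big/\big(x_v^m\ (v\in V),\ \ h(x_u,x_v)\ (uv\in E)\big).
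\]
\end{definition}

These relations are the leading forms of the usual equations for $m$-colorings
\cite{DL}. Multiple edges do not affect $R_m(G)$.

\begin{lemma}\label{dual}
$\Tor H^{1,j}_{\A_m}(G)$ is isomorphic to the torsion of $R_m(G)$ in degree
$(m-1)|V|-j$.
\end{lemma}

\begin{proof}
Since $C^2(G)$ is free, $\Tor H^1=\Tor\coker d^0$. The transpose of $d^0$ applies
$\pm\Delta$ at each edge, so its cokernel is $R_m(G)$. The cokernels of an integer
matrix and of its transpose have isomorphic torsion.
\end{proof}

\subsection{Link homology}

We use integral $sl(m)$ homology defined by foams \cite{Kh,QR,RW}; see \cite{ETW,MWW}
for the version for tangles. Over $\Q$ it is the homology of \cite{KR}. We denote it
by $\HH^i(L)$. It has a second, quantum, grading. All our maps are homogeneous for
that grading, and we usually suppress its shifts. We need the following standard
facts from these sources.

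\begin{fact}\label{F1}
An oriented tangle diagram determines a complex in a graded $\Z$-linear category of
webs and foams. The construction respects planar gluing, and Reidemeister moves give
homotopy equivalences. Positive and negative crossings give
\[
P=\big(O\xrightarrow{\zeta}B\big)\ \text{ in degrees }0,1,\qquad
N=\big(B\xrightarrow{\upsilon}O\big)\ \text{ in degrees }-1,0.
\]
Here $O$ is the oriented resolution, $B$ is the web with one thick edge, and $\zeta$
and $\upsilon$ have quantum degree $1$. Turning foams upside down reverses arrows and
takes the complex of a diagram to that of its mirror image.
\end{fact}

\begin{fact}\label{F2}
A dot on a thin edge is an operator $x$ of quantum degree $2$, with $x^m=0$. It
commutes with foams supported elsewhere. Its action on $\HH(L)$ depends only on the
component of $L$ that carries it.
\end{fact}

\begin{fact}\label{F3}
The state space of $k$ disjoint circles is $\A^{\otimes k}$. Merging saddles act by
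multiplication and splitting saddles by $\pm\Delta$. Between crossingless tangles
with four ends and no closed components, every morphism is a combination of dotted
identities or of dotted saddles.
\end{fact}

\begin{fact}\label{F4}
If $x_1,x_2$ are dots on the two thin edges entering a thick edge, then
$h(x_1,x_2)=0$. For $k\geq1$, the state space of the closure of $k$ stacked copies of
$B$ is generated, under the action of dots, by one element of quantum degree
$4-2m-k$.
\end{fact}

The second statement follows from the digon relation and the case $k=1$, where the
state space is the cohomology of the variety of pairs of orthogonal lines in
$\mathbb C^m$.

\section{Connection with Khovanov--Rozansky homology}

\subsection{The clasp}

A \emph{clasp} is a full twist of two oppositely oriented strands. Let $S$ be the
crossingless tangle that connects the four ends as the clasp does, and let $D$ be the
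other one. The next lemma is due to Krasner \cite{Kra} over $\Q$. We need it over
$\Z$, so we include a proof.

\begin{lemma}\label{clasp}
The complexes of the positive and the negative clasp are homotopy equivalent to
\[
D\xrightarrow{x_1-x_2}D\xrightarrow{\rm saddle}S
\qquad\text{and}\qquad
S\xrightarrow{\rm saddle}D\xrightarrow{x_1-x_2}D,
\]
in degrees $0,1,2$ and $-2,-1,0$ respectively. Here $x_1,x_2$ are dots on the two
arcs of $D$.
\end{lemma}

\begin{proof}
By Fact \ref{F1} it is enough to treat the positive clasp. Consider the complex
\begin{equation}\label{skein}
O\xrightarrow{(\zeta,\,-\upsilon\zeta)}B\oplus O\xrightarrow{(\upsilon,\,1)}O
\end{equation}
in degrees $0,1,2$. Cancelling the identity entry turns it into $P$. It has a
subcomplex $N\langle2\rangle$, that is, $N$ moved up two degrees, and the quotient is
$O\to O$.

Use (\ref{skein}) for one crossing of the clasp, and glue on the other crossing. The
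subcomplex becomes $S$ in degree $2$, by a second Reidemeister move. Each of the two
remaining copies of $O$ becomes $D$, by a first Reidemeister move. So the clasp is
homotopy equivalent to a complex $D\to D\to S$. By Fact \ref{F3}, the first map is a
homogeneous polynomial $g(x_1,x_2)$, and the second is $cx^k$ times the saddle, with
$c\in\Z$.

Close the clasp so that it becomes an unknot. We obtain the complex
\[
\A\otimes\A\xrightarrow{g}\A\otimes\A\xrightarrow{cx^k\cdot\,\rm mult}\A,
\]
whose homology must lie in degree $0$. Exactness on the right gives $k=0$ and
$c=\pm1$. Exactness in the middle says that $g$ generates the ideal $(x_1-x_2)$.
Hence $g=\pm(x_1-x_2)$. The signs can be absorbed into the objects.
\end{proof}

\subsection{The Comparison Theorem}

Consider finitely many disks in the plane, with transverse boundaries and with no
point lying in three disks. Orient the boundaries counterclockwise and give all
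crossings the same sign. \emph{The resulting diagram is alternating.} Indeed, shading
the points that lie in exactly one disk is a checkerboard coloring. At each crossing
the oriented resolution joins the two shaded quadrants, so crossings of equal sign
have the same type with respect to the shading.

For a simple plane graph $G$, take one disk for each vertex. Let two disks overlap in
a lens along each edge, and nowhere else. Let $L_G$ be the resulting link with
negative crossings. Each edge gives a clasp, in which $S$ pulls the two disks apart
and $D$ unites them. Links of this kind were used by F.~Jaeger \cite{J} to relate the
Tutte and HOMFLY-PT polynomials.

We index the homology of $L_G$ as follows. The element $1\otimes\cdots\otimes1$ of
the resolution with $S$ at every clasp has bidegree $(0,0)$, and a dot has bidegree
$(0,1)$. This is the usual bigrading up to a shift and a rescaling of the second
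degree. Denote the groups by $\widetilde\HH^{i,j}(L_G)$.

\begin{theorem}\label{comparison}
Let $G$ be a simple plane graph of girth $\ell$, and let $m\geq2$. For $i<\ell-1$,
\[
\widetilde\HH^{i,j}(L_G)\ \cong\bigoplus_{F\subseteq E,\ 2|F|\leq i}
H^{\,i-2|F|,\ j+|F|}_{\A_m}(G/F).
\]
For $i=\ell-1$, the two sides have isomorphic torsion subgroups.
\end{theorem}

\begin{proof}
Apply Lemma \ref{clasp} to all clasps. The resulting complex has one summand for each
pair $(s,F)$ of disjoint sets of edges. The edges of $s$ carry the middle term $D$,
those of $F$ carry the last term $D$, and the others carry $S$. This summand has
height $|s|+2|F|$. Its circles bound a regular neighborhood of $(V,s\cup F)$.

In heights at most $\ell-1$, the set $s\cup F$ has fewer than $\ell$ edges and is
therefore a forest. Each of its components has exactly one boundary circle. So the
summand is the one that $s$ contributes to $C^{|s|}(G/F)$.

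Consider the differential between two such summands. Adding an edge to $s$ merges two
circles and acts by multiplication. Moving an edge from $s$ to $F$ acts by $x_1-x_2$.
This is zero, because both dots lie on the same circle. The edges of $F$ have even
height and do not affect signs. Each of them lowers $j$ by one, since $x_1-x_2$ has
degree one.

Thus, in heights at most $\ell-1$, the complex of $L_G$ is the direct sum of the
complexes $C(G/F)$ with the stated shifts. This proves the first assertion. The
second follows because $\Tor H^i=\Tor\coker d^{i-1}$ in a complex of free groups.
\end{proof}

\subsection{Polygons and necklaces}

The term $F=\emptyset$ shows that $H^{i,j}_{\A_m}(G)$ is a direct summand of
$\widetilde\HH^{i,j}(L_G)$ for $i<\ell-1$. The polygon $P_n$, $n\geq3$, has no
cohomology in heights above $n-2$ \cite{HPR}. Therefore:

\begin{corollary}
The whole cohomology $H^{*,*}_{\A_m}(P_n)$ is a direct summand of the $sl(m)$ homology
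of the alternating necklace $L_{P_n}$ of $n$ rings.
\end{corollary}

So the computations of \cite{HPR,P} for polygons, including their
$\Z_m$-torsion, are computations in link homology.

\section{Torsion for the algebra $\Z[x]/(x^3)$}

We say that a finite abelian group $T$ \emph{occurs} in a graded abelian group $M$ if
$T$ is isomorphic to a subgroup of one homogeneous component of $M$. Recall that every
quotient of a finite abelian group is isomorphic to a subgroup. Hence, if $M$ is
finitely generated in each degree and $T$ occurs in the quotient of $M$ by a graded
torsion subgroup, then $T$ occurs in $M$.

\subsection{Triangles and squares}

The following group is a variant of the homology of the cell complex used in
\cite{PPS}. Lemma \ref{Y} is close to their Theorem 4.1, with an addition that we need
when $m$ is even.

\begin{definition}
For a simple graph $G$, let $Y(G)$ be the abelian group generated by the oriented
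edges $[u,v]=-[v,u]$, with relations
\begin{align*}
&[a,b]=[b,c]=[c,a] &&\text{for each triangle }abc,\\
&[a,b]+[b,c]+[c,d]+[d,a]=0 &&\text{for each $4$-cycle }abcd.
\end{align*}
\end{definition}

\begin{lemma}\label{Y}
Let $Q$ be the degree $3$ part of $R_3(G)$, or its quotient by any set of elements of
the form $x_a^2x_c+x_ax_c^2$ with $a\neq c$. Then $\Tor Y(G)$ embeds in $Q$.
\end{lemma}

\begin{proof}
For an edge $uv$ put $y_{uv}=x_u^2x_v\in Q$. The relation $x_uh(x_u,x_v)=0$ gives
$y_{vu}=-y_{uv}$. Let $Z$ be the group generated by oriented edges subject only to
$[u,v]=-[v,u]$, and let $y:Z\to Q$ send $[u,v]$ to $y_{uv}$.

\emph{Step 1: the map $3y$ factors through $Y(G)$.} For a path $abc$, the relation
$x_ch(x_a,x_b)-x_ah(x_b,x_c)=0$ reads
\begin{equation}\label{path}
x_a^2x_c-x_ax_c^2=-(y_{ab}+y_{bc}).
\end{equation}
The left side does not involve $b$, which gives the relation for $4$-cycles. If $ac$
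is an edge, (\ref{path}) becomes $3y_{ca}=y_{ab}+y_{bc}+y_{ca}$. The right side is
cyclically symmetric, so $3y_{ab}=3y_{bc}=3y_{ca}$.

\emph{Step 2: every element of $\ker y$ is zero in $Y(G)$.} Let
$\chi:Y(G)\to\Q/\Z$ be a homomorphism. It suffices to find $\varphi:Q\to\Q/\Z$ with
$\varphi(y_{uv})=\chi[u,v]$.

For $a\neq c$ we choose elements $p(a,c)=-p(c,a)$ of $\Q/\Z$. If $ac$ is an edge, put
$p(a,c)=\chi[a,c]$. If it is not, but $a$ and $c$ have a common neighbor $b$, choose a
solution of
\begin{equation}\label{half}
2p(a,c)=-\chi[a,b]-\chi[b,c].
\end{equation}
By the relation for $4$-cycles, the right side does not depend on $b$. In all other
cases put $p(a,c)=0$. By the relation for triangles, (\ref{half}) also holds when $ac$
is an edge. So it holds for every path $abc$.

Put $\varphi(x_a^3)=0$ and $\varphi(x_a^2x_c)=p(a,c)$. For distinct $a,b,c$, put
\[
\varphi(x_ax_bx_c)=-p(a,c)-p(b,c)\quad\text{if $ab$ is an edge},
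\]
and put $\varphi(x_ax_bx_c)=0$ if these vertices span no edge. If both $ab$ and $bc$
are edges, the two prescriptions agree by (\ref{half}). By construction $\varphi$
vanishes on $x_ch(x_a,x_b)$ for every edge $ab$ and every vertex $c$. It also vanishes
on every $x_a^2x_c+x_ax_c^2$. So it is defined on $Q$.

Let $Z_0\subseteq Z$ be the preimage of $\Tor Y(G)$. The group $y(Z_0)$ is finite by
Step 1, and it maps onto $\Tor Y(G)$ by Step 2.
\end{proof}

\subsection{Two families of graphs}

\begin{proposition}\label{families}
Let $T$ be a finite abelian group. There is a connected simple graph $G$ without
bridges such that $T$ embeds in $Y(G)$. We may take $G$ to be
\begin{enumerate}
\item[(a)] planar, or
\item[(b)] bipartite.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $n\geq3$. Take vertices $z_i$, $i\in\Z_{4n}$, and join $z_i$ to $z_{i+1}$ and
to $z_{i+2}$. This is the graph of an antiprism. Inside the face bounded by the even
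vertices, add a vertex $o$ joined to every $z_{4k}$. Call this plane graph $G_n$.

The triangles of $G_n$ are the triples $z_iz_{i+1}z_{i+2}$. Their relations say that
all the $[z_i,z_{i+1}]$ equal one element $t$, and all the $[z_i,z_{i+2}]$ equal $-t$.
A $4$-cycle avoiding $o$ consists of four steps from $\{\pm1,\pm2\}$ with sum zero.
Such steps cancel in pairs, so they give no new relation. The $4$-cycles through $o$
are $o\,z_{4k}\,z_{4k+2}\,z_{4k+4}$. They give
\[
[o,z_{4k+4}]=[o,z_{4k}]-2t\qquad(k\in\Z_n).
\]
Hence $Y(G_n)\cong\Z\oplus\Z_{2n}$. The group $Y$ of a one-vertex union is the direct
sum of the groups of the pieces. So a one-vertex union of copies of a suitable $G_n$
has the required property.

(b) Let $X$ be a finite connected simplicial complex, pure of dimension two, with
$H_1(X)\cong T$. Let $G$ be the Hasse diagram of its nonempty faces. It is bipartite,
by parity of dimension. Two faces of equal dimension have at most one common neighbor
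below and at most one above. So the $4$-cycles of $G$ are exactly the intervals of
length two in the face poset. These intervals are the squares of a subdivision of $X$
with $1$-skeleton $G$. Thus $Y(G)$ is the group of $1$-chains modulo boundaries, and it
contains $H_1(X)$. Every edge of $G$ lies in a square, so there are no bridges.
\end{proof}

\section{Computations for the algebras $\A_m$}

\subsection{Paths and triangles}

The next lemma is an algebraic counterpart of the square relation for webs.

\begin{lemma}\label{ear}
Let $G'$ be obtained from $G$ by adding a vertex $w$ joined to two distinct vertices
$a$ and $b$. Then, as graded $R_m(G)$-modules and up to shifts of the summands,
\[
R_m(G')\cong R_m(G)^{\oplus(m-2)}\ \oplus\ R_m(G)/(x_a-x_b).
\]
\end{lemma}

\begin{proof}
Put $\tau=h_{m-2}(x_a,x_w,x_b)$. We have
\[
h(x_a,x_w)-h(x_w,x_b)=(x_a-x_b)\tau,\qquad
h(x_a,x_w)-h(x_a,x_b)=(x_w-x_b)\tau .
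\]
The ring $R=R_m(G)[x_w]/(h(x_a,x_w))$ satisfies $x_w^m=0$. It is free over $R_m(G)$,
with basis $1,x_w,\dots,x_w^{m-3},\tau$. By the first identity,
$R_m(G')=R/((x_a-x_b)\tau)$. By the second, in $R$ we have
\[
(x_w-x_b)(x_a-x_b)\tau=-(x_a-x_b)h(x_a,x_b)=x_b^m-x_a^m=0 .
\]
So the ideal generated by $(x_a-x_b)\tau$ consists of its multiples by elements of
$R_m(G)$. The lemma follows.
\end{proof}

For $U\subseteq V$, let $G^U$ be obtained from $G$ by attaching a triangle, with two
new vertices, at each vertex of $U$.

\begin{corollary}\label{size}
If $T$ occurs in $R_m(G)/(x_u^{m-1}:u\in U)$, then $T$ occurs in $R_m(G^U)$.
\end{corollary}

\begin{proof}
To attach a triangle at $u$, add a pendant vertex $b$ and then a vertex joined to $u$
and $b$. The last summand in Lemma \ref{ear} sets $x_b=x_u$, and
$h(x_u,x_u)=mx_u^{m-1}$. Hence $R_m(G^U)$ has the direct summand
$R_m(G)/(mx_u^{m-1}:u\in U)$. This maps onto the ring in the statement, with kernel
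killed by $m$.
\end{proof}

\subsection{Raising $m$}

\begin{proposition}\label{raise}\
\begin{enumerate}
\item[(a)] Let $m\geq4$. If $T$ occurs in $R_{m-2}(G)$, then $T$ occurs in
$R_m(G^V)$.
\item[(b)] Let $G$ be a simple bipartite graph with classes $U$ and $W$. Let $K$ be
obtained from $G$ by adding any edges between distinct vertices of $U$. Then
$\Tor Y(G)$ occurs in $R_4(K^U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Corollary \ref{size}, we may work in $R_m(G)/(x_v^{m-1}:v\in V)$. There the
relation for an edge $uv$ becomes
\[
x_ux_v\,h_{m-3}(x_u,x_v)=0 .
\]
In a monomial multiple of this relation, all terms are divisible by the same set of
variables. So the monomials divisible by every variable span a direct summand.
Dividing by $\prod_v x_v$ identifies this summand with
\[
\Z[x_v]\big/\big(x_v^{m-2},\ h_{m-3}(x_u,x_v)\big)=R_{m-2}(G).
\]

(b) We may work in $R_4(K)/(x_u^3:u\in U)$. The relations for an edge $uw$ of $G$, with
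$w\in W$, and for an added edge $uu'$ become
\[
x_w\,h_2(x_u,x_w)=0,\qquad x_u^2x_{u'}+x_ux_{u'}^2=0 .
\]
In a monomial multiple of either one, all terms are divisible by the same variables
from $W$. So the monomials divisible by $\prod_{w\in W}x_w$ span a direct summand.
Dividing by this product identifies it with the quotient of $R_3(G)$ by the elements
$x_u^2x_{u'}+x_ux_{u'}^2$. Now apply Lemma \ref{Y}.
\end{proof}

\begin{corollary}\label{graphs}
For every $m\geq3$, every finite abelian group occurs in $H^1_{\A_m}(G)$ for some simple
graph $G$. If $m$ is odd, $G$ may be taken planar.
\end{corollary}

\begin{proof}
For odd $m$, start with Proposition \ref{families}(a) and Lemma \ref{Y}. For even $m$,
start with Propositions \ref{families}(b) and \ref{raise}(b). Then apply Proposition
\ref{raise}(a) repeatedly. It preserves planarity. Conclude with Lemma \ref{dual}.
\end{proof}

\section{Torsion for alternating links}

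\subsection{The result}

\begin{theorem}\label{main}
Let $m\geq3$, and let $T$ be a finite abelian group. There is a hyperbolic alternating
link $L$ whose integral $sl(m)$ homology contains a subgroup isomorphic to $T$ in a
single bidegree. Moreover, $L$ has a positive alternating diagram with $n$ crossings
such that this subgroup lies in the top group $\HH^n(L)$.
\end{theorem}

For odd $m$, Theorem \ref{comparison} and Corollary \ref{graphs} already put $T$ in the
homology of an alternating link. For even $m$ our graphs need not be planar, so we must
allow edges to cross. Each such crossing will cost one additional edge.

Let $G$ be a graph with oriented edges, drawn in the plane with finitely many transverse
double points. Suppose that the two edges through each double point have different
tails. Let $G^+$ be obtained from $G$ by adding, for each double point, an edge joining
these two tails.

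\begin{proposition}\label{realize}
Let $m\geq3$, and let $G$ be a connected simple graph with at least one edge and no
bridges, drawn as above. There is a hyperbolic link $L$, with a positive alternating
diagram having $n$ crossings, such that $R_m(G^+)$ is a graded direct summand of
$\HH^n(L)$, up to a shift.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $m$ is odd. Take the plane graph of Proposition \ref{families}(a). Attach a
triangle at every vertex, and repeat this operation $(m-3)/2$ times in all. Call the
result $G$. Then $G^+=G$, and $T$ occurs in $R_m(G)$ by Lemma \ref{Y} and Proposition
\ref{raise}(a).

Suppose $m$ is even. Take the bipartite graph $G_0$ of Proposition \ref{families}(b),
with classes $U$ and $W$. Orient its edges from $U$ to $W$, and draw them as straight
segments in general position. Crossing edges then have different tails, and $K=G_0^+$
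differs from $G_0$ only by edges between distinct vertices of $U$. Form $G_0^U$, and
then attach a triangle at every vertex $(m-4)/2$ times. Draw all these triangles so
small that they create no double points. Call the result $G$. The graph $G^+$ is
obtained from $K$ by the same attachments. So $T$ occurs in $R_m(G^+)$, by both parts of
Proposition \ref{raise}.

In either case $G$ is connected and has no bridges, and Proposition \ref{realize}
applies.
\end{proof}

It remains to prove Proposition \ref{realize}.

\subsection{Two crossed disks}

Suppose two disks overlap like the two bars of a plus sign. We call this a
\emph{cross}. With positive crossings, their boundaries form the closure $L_4$ of the
$2$-braid $\sigma^4$. Changing one crossing gives a diagram $L_2$ of the positive Hopf
link. Let $x_u,x_v$ be the dots on the two components. By Lemma \ref{clasp}, the homology
of $L_2$ is free, it vanishes above degree $2$, and
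\[
\HH^2(L_2)=(\A\otimes\A)/(h(x_u,x_v))=R_m(K_2).
\]

At the changed crossing, draw the strands pointing upwards. Let $x_1$ and $x_3$ be dots
at the lower left and upper left ends. They lie on different strands of the crossing,
but on the same arc of $O$. Therefore multiplication by $x_1-x_3$ on $B$ defines a chain
map
\[
\gamma:P\to N\langle2\rangle .
\]

\begin{lemma}\label{cross}
For $m\geq3$, the map $\gamma:\HH^4(L_4)\to\HH^2(L_2)$ is onto.
\end{lemma}

\begin{proof}
By Facts \ref{F2} and \ref{F4}, the module $\HH^4(L_4)$ is generated over
$\Z[x_u,x_v]$ by one homogeneous element $z$.

The inclusion of $N\langle2\rangle$ in (\ref{skein}) gives a chain map
$f:N\langle2\rangle\to P$ that is the identity on $B$. Hence $\gamma f=x_1-x_3$, which
acts on $\HH^2(L_2)$ as $\pm(x_u-x_v)$. Let $L_3$ be the closure of $\sigma^3$. Since
$\HH^3(L_2)=0$, the long exact sequence of (\ref{skein}) shows that the cokernel of
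$f:\HH^2(L_2)\to\HH^4(L_4)$ is the cokernel of $\upsilon\zeta$ acting on $\HH^3(L_3)$.

The group $\HH^3(L_3)$ is nonzero. Indeed, by Fact \ref{F4}, the generator of the state
space with three thick edges has lower quantum degree than anything in the image of
$\zeta$. As $\upsilon\zeta$ raises the quantum degree, its cokernel is nonzero. So $f$
is not onto.

Thus $f(1)=gz$ for a homogeneous polynomial $g\neq\pm1$, and
\[
g\cdot\gamma(z)=\pm(x_u-x_v)\quad\text{in }R_m(K_2).
\]
For $m\geq3$, the degree one part of $R_m(K_2)$ is free on $x_u$ and $x_v$. So
$x_u-x_v$ is nonzero and is not divisible by any integer other than $\pm1$. It follows
that $g$ has degree one and $\gamma(z)=\pm1$.
\end{proof}

\subsection{The construction of the link}

\begin{proof}[Proof of Proposition \ref{realize}]
Let $c$ be the number of double points.

\emph{Step 1: a larger graph.} Subdivide every edge of $G$ into a path of odd length at
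least three. Do this so that at each double point both paths have a vertex, at even
distance from the tail of the path. Call these $2c$ distinct vertices \emph{special}.
Use enough subdivisions that special vertices are at distance greater than $c+3$ from
one another and from the original vertices.

Next, around each original vertex, join every two cyclically consecutive neighbors by a
new path of length two, creating no double points. Call the resulting graph
$\Gamma=(V',E')$. It is $2$-connected: subdivision vertices do not separate because $G$
has no bridges, and the new paths bypass the original vertices.

Let $X$ be the set of $c$ edges joining the two special vertices at each double point,
and put $\Gamma^+=(V',E'\cup X)$. We claim that
\begin{equation}\label{summand}
R_m(G^+)\ \text{is a direct summand of}\ R_m(\Gamma^+).
\end{equation}
First remove the new paths of length two, using a free summand in Lemma \ref{ear}. This
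is possible because $m\geq3$. On a subdivided edge $u_0u_1\dots u_{2k+1}$ with tail
$u_0$, the vertices $u_1,u_3,\dots,u_{2k-1}$ now have degree two. Remove them, using the
last summand in Lemma \ref{ear}. This identifies $u_0,u_2,\dots,u_{2k}$, so it restores
the edge and moves every special vertex to the tail. This proves (\ref{summand}).

\emph{Step 2: the link.} Take one disk for each vertex of $\Gamma$. Let adjacent disks
overlap in a lens. At each double point, stretch the two special disks along their paths
so that they form a cross, with the four lenses at the ends of its arms. Allow no other
overlaps. Let $L$ be the boundary link with all crossings positive. Its diagram is
alternating, as noted in Section 3.2, and has $n=2|E'|+4c$ crossings.

The checkerboard graph of the diagram is obtained from $\Gamma$ by doubling each edge and
replacing the two special vertices of each cross by a $4$-cycle on its arms. It is
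$2$-connected, because $\Gamma$ is and because opposite arms are joined by two disjoint
paths. So the diagram is connected, reduced and prime. Since $L$ has more than two
components, it is hyperbolic by Menasco's theorem \cite{Men}.

\emph{Step 3: $\HH^n(L)$ is a module over $R_m(\Gamma^+)$.} Put a dot $x_v$ on each
component, away from the crossings. The group $\HH^n(L)$ is a quotient of the state space
of the web with a thick edge at every crossing. If $uv$ is an edge of $\Gamma^+$, the
components $u$ and $v$ cross. So $h(x_u,x_v)$ annihilates $\HH^n(L)$, by Facts \ref{F2}
and \ref{F4}.

It now suffices to find a homogeneous surjection of modules
\begin{equation}\label{theta}
\theta:\HH^n(L)\to R_m(\Gamma^+).
\end{equation}
Such a surjection splits, since its target is free of rank one, and then (\ref{summand})
completes the proof.

\emph{Step 4: an auxiliary link.} Change one crossing in each cross, and call the result
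$L^\circ$. For $s\subseteq E'$, let $L_s$ and $L^\circ_s$ be obtained from $L$ and
$L^\circ$ by replacing the clasps in $s$ by $D$ and all other clasps by $S$. Put
$n^\circ=2|E'|+2c$. The link $L^\circ_\emptyset$ is a split union of $c$ Hopf links and
some unknots, so
\[
\HH^{2c}(L^\circ_\emptyset)=R_m(V',X).
\]
We show that
\begin{equation}\label{coker}
\HH^{n^\circ}(L^\circ)=\coker\Big(\bigoplus_{e\in E'}\HH^{2c}(L^\circ_{\{e\}})
\longrightarrow\HH^{2c}(L^\circ_\emptyset)\Big).
\end{equation}

Apply Lemma \ref{clasp} to all clasps of $L^\circ$. Give the three terms $D,D,S$ of a
clasp the weights $2,1,0$, and filter by the total weight $p$. The first page of the
spectral sequence is a sum of groups $\HH^q(L^\circ_s)$ with $|s|\leq p$, in total degree
$2|E'|-p+q$. Its differentials decrease $p$.

Consider a nonzero term of total degree at least $n^\circ-1$, so that $q\geq 2c+p-1$. The
diagram $L^\circ_s$ has $3c$ positive crossings. Hence $q\leq3c$, and so
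$|s|\leq p\leq c+1$. By the choice of distances in Step 1, a component of $(V',s)$ that
contains a special vertex is then a path containing no other special vertex. Retracting
these paths shows that $L^\circ_s$ is again a split union of $c$ positive Hopf links and
some unknots. Hence $q\leq2c$ and $p\leq1$.

So the only term in total degree $n^\circ$ has $(p,q)=(0,2c)$, and only the terms with
$(p,q)=(1,2c)$ can map to it. This proves (\ref{coker}).

Let $e=uv\in E'$. The dots $x_u$ and $x_v$ lie on one component of $L^\circ_{\{e\}}$. So
the image of the summand for $e$ in (\ref{coker}) is annihilated by $x_u-x_v$. The
vertices $u$ and $v$ lie in different components of $(V',X)$, and $R_m(K_2)$ is free over
$\A$. Hence $R_m(V',X)$ is free over $\Z[x_u,x_v]/(x_u^m,x_v^m)$, and the annihilator of
$x_u-x_v$ in it is the ideal $(h(x_u,x_v))$. Therefore the quotient map
$R_m(V',X)\to R_m(\Gamma^+)$ factors through a module map
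\[
\pi:\HH^{n^\circ}(L^\circ)\to R_m(\Gamma^+).
\]

\emph{Step 5: the surjection.} Applying $\gamma$ at each changed crossing gives a chain
map from the complex of $L$ to that of $L^\circ$, moved up $2c$ degrees. It is supported
at the crosses, so it commutes with the dots and with the simplification of the clasps.
The terms of weight zero form subcomplexes, and we obtain a commutative diagram
\[
\begin{array}{ccccc}
\HH^{4c}(L_\emptyset)&\longrightarrow&\HH^{n}(L)&&\\
\big\downarrow&&\big\downarrow&&\\
\HH^{2c}(L^\circ_\emptyset)&\longrightarrow&\HH^{n^\circ}(L^\circ)&
\xrightarrow{\ \pi\ }&R_m(\Gamma^+).
\end{array}
\]
The left vertical map is a tensor product of identity maps and $c$ copies of the map in
Lemma \ref{cross}, so it is onto. The composite along the bottom row is onto by Step 4.
Hence the right vertical map followed by $\pi$ is the surjection (\ref{theta}).
\end{proof}

\subsection{Further comments}

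By Shumakovitch's theorem, the hypothesis $m\geq3$ in Theorem \ref{main} cannot be
dropped. Our argument leaves three questions open.

First, our links have many components, and the proof uses the independent dots on them.
On a knot all dots act in the same way. We do not know whether every finite abelian group
occurs for alternating \emph{knots}.

Second, we obtain $T$ as a subgroup. Corollary \ref{size} can enlarge torsion at primes
dividing $m$, and we have not shown that $T$ can always be made a direct summand.

Third, the link depends on $m$. We do not know whether one alternating link can have a
prescribed torsion subgroup for all $m\geq3$ at once, or whether all torsion occurs in
the integral HOMFLY-PT homology of alternating links.

\end{document}
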